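\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9.5in},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\Var}{\mathrm{Var}}

\title{Weak disorder and time-uniform Gaussian fluctuations\\
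for the wave equation in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the long-time behaviour of the hyperbolic Anderson model, for a Gaussian noise which is white in time and has a compactly supported covariance in space. The second moment of the solution always grows exponentially, and this is usually read as a sign of intermittency. We show that in dimension three the model has a weak disorder phase nevertheless. For small coupling, the $p$-th moment Lyapunov exponent is exactly linear in $p$, on an interval which exhausts $(0,\infty)$ as the coupling vanishes, and the solution is typically as large as its $L^2(\Omega)$-norm. In this phase, the spatial average over a ball of radius $R$ obeys a central limit theorem in total variation uniformly in time, with the optimal rate $R^{-1}$. In dimensions one and two, and in dimension three for large coupling, the fourth moment grows strictly faster than the square of the second.
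\end{abstract}

\tableofcontents

\section{Introduction}

Two questions about the wave equation with multiplicative noise have been studied side by side. The first concerns the average of the solution over a large ball. For the heat equation, Huang, Nualart and Viitasaari \cite{HNV20} obtained a quantitative central limit theorem (QCLT) for this average from Stein's method and Malliavin calculus. For the wave equation, such theorems were proved in \cite{DNZ20,BNQZ22} in dimensions $d\le 2$. They were extended to a noise which is rough in space by Balan, Huang, Wang, Xia and Yuan \cite{BHWXY}, whose article is our starting point. See also \cite{Ebi24} for $d=3$ and \cite{BSt26} for equations with a drift. In these results time is fixed, and the constants depend on it.

The second question is what happens for large times, and here the expected answer is \emph{intermittency}: the moments are produced by rare, high peaks. The two questions are linked. For the one-dimensional heat equation, Kim and Yi \cite{KY22} showed that the central limit theorem breaks down unless the radius of the ball is exponentially large in time.

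\medskip

We address both questions for the \emph{hyperbolic Anderson model} (HAM) in dimension $d\in\{1,2,3\}$, with coupling constant $\lambda>0$:
\begin{equation}\label{HAM}
\begin{dcases}
\frac{\partial^2u}{\partial t^2}(t,x)=\Delta u(t,x)+\lambda u(t,x)\dot W(t,x), & t>0,\ x\in\bR^d,\\
u(0,x)=1,\quad \frac{\partial u}{\partial t}(0,x)=0, & x\in\bR^d.
\end{dcases}
\end{equation}
The noise is centered Gaussian, with $\bE[\dot W(t,x)\dot W(s,y)]=\delta_0(t-s)f(x-y)$, and the equation is understood in the It\^o sense. Throughout, we assume that
\begin{quote}
$f$ is continuous, non-negative and non-negative-definite, $f(0)>0$, and $f$ vanishes outside the closed unit ball $B$.
\end{quote}
Any other compact support is reduced to this one by scaling.

The moment Lyapunov exponents are
\[
\underline\Lambda(p)=\liminf_{t\to\infty}\frac1t\log\bE|u(t,x)|^p,\qquad
\overline\Lambda(p)=\limsup_{t\to\infty}\frac1t\log\bE|u(t,x)|^p ,
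\]
and we write $\Lambda(p)$ when they agree. Following \cite{CM94,FK09}, the solution is \emph{fully intermittent} if $\overline\Lambda(p)/p$ is strictly increasing on $[2,\infty)$. It is \emph{weakly intermittent} if $\overline\Lambda(2)>0$ and all the exponents are finite. For a non-negative solution with mean one, as in the heat equation, weak intermittency implies full intermittency by convexity.

Weak intermittency of (HAM) has been established for many types of noise \cite{CJKS13,BC16,BJQ17}, and the second exponent was computed for scale-invariant noises in \cite{BS19}. In dimension three, Dalang and Mueller \cite{DM09} proved that the exponents of even order grow like $p^{4/3}$ as $p\to\infty$. For recent moment asymptotics with other noises, see \cite{BCW26,WXZ26}. However, the solution to \eqref{HAM} can be negative, so the convexity argument does not apply. These results therefore leave open whether, in dimension three, the second moment reflects rare peaks or the typical size of the solution.

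We show that the answer depends on $\lambda$. The table compares our results with what is known for the heat equation with the same noise.

\begin{center}
\begin{tabular}{|c||c|c|}\hline
 & Heat equation \cite{CM94,CK19,MSZ16} & Wave equation (this article)\\ \hline\hline
$d\le2$, any $\lambda$ & $\overline\Lambda(4)>2\overline\Lambda(2)>0$ & $\underline\Lambda(4)>2\Lambda(2)>0$\\ \hline
$d=3$, large $\lambda$ & $\overline\Lambda(4)>2\overline\Lambda(2)>0$ & $\underline\Lambda(4)>2\Lambda(2)>0$\\ \hline
$d=3$, small $\lambda$ & $\Lambda(2)=0$ & $\Lambda(4)=2\Lambda(2)>0$\\
 & $u(t,x)$ is of order $1$ & $|u(t,x)|$ is of order $e^{\Lambda(2)t/2}$\\ \hline
\end{tabular}
\end{center}

To state the results, let $\gamma=\gamma(\lambda)$ be the unique positive solution of
\begin{equation}\label{def-gamma}
\gamma=\lambda^2\,\Big\|\sqrt f\,\big(\tfrac12\gamma^2-2\Delta\big)^{-1}\sqrt f\,\Big\|_{L^2(\bR^d)\to L^2(\bR^d)} .
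\end{equation}
Lemma \ref{lem-second} shows that $\Lambda(2)=\gamma$, and that $\gamma$ is of order $\lambda^2$ when $d=3$ and $\lambda\le1$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$-norm and $Z$ for a standard normal variable.

\begin{theorem}[Absence of intermittency]\label{thm-moments}
Let $d=3$. There exist $c_0,C>0$ and $\lambda_0\in(0,1]$, depending only on $f$ and satisfying $c_0\lambda_0^{-1/3}\ge8$, with the following property. If $\lambda\le\lambda_0$ and $0<p\le c_0\lambda^{-1/3}$, then
\[
c_p\,e^{\gamma t/2}\le\|u(t,x)\|_p\le C\sqrt{1+p}\;e^{\gamma t/2}\qquad\text{for all }t\ge0,\ x\in\bR^3,
\]
where $c_p>0$ depends only on $p$ and $f$. In particular, $\Lambda(p)=p\gamma/2$ for these $p$, and the solution is weakly but not fully intermittent.
\end{theorem}

\begin{theorem}[Typical size]\label{thm-typical}
Let $d=3$, $\lambda\le\lambda_0$ and $x\in\bR^3$.
\begin{enumerate}[{\rm a)}]
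\item We have
\[
\lim_{L\to\infty}\limsup_{t\to\infty}\bP\Big(\big|\log|u(t,x)|-\tfrac12\gamma t\big|>L\Big)=0 .
\]
In particular, $t^{-1}\log|u(t,x)|\to\gamma/2$ in probability.
\item For every $t\ge\lambda^{-2}$, the $2$-Wasserstein distance between $(u(t,x)-1)/\sqrt{\Var\,u(t,x)}$ and $Z$ is at most $C\lambda^{1/4}$, where $C$ depends only on $f$.
\end{enumerate}
\end{theorem}

Let $B_R$ be the centered ball of radius $R$, and set
\[
F_R(t)=\int_{B_R}\big(u(t,x)-1\big)dx,\qquad \sigma_R^2(t)=\Var\,F_R(t).
\]

\begin{theorem}[Time-uniform QCLT]\label{thm-clt}
Let $d=3$ and $\lambda\le\lambda_0$. There exist $c_\lambda,C_\lambda>0$ such that, for all $R\ge2$ and all $t\ge1$,
\[
c_\lambda R^3e^{\gamma t}\le\sigma_R^2(t)\le C_\lambda R^3e^{\gamma t}
\qquad\text{and}\qquad
d_{\rm TV}\Big(\frac{F_R(t)}{\sigma_R(t)},Z\Big)\le\frac{C_\lambda}{R}.
\]
The rate is optimal: the distance is at least $c_\lambda/R$ when $R\ge C_\lambda$ and $t\ge C_\lambda R^2$.
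\end{theorem}

The last theorem shows that the restrictions on $d$, $\lambda$ and $p$ in Theorem \ref{thm-moments} cannot be dropped.

\begin{theorem}[Intermittent regimes]\label{thm-strong}
\leavevmode
\begin{enumerate}[{\rm a)}]
\item If $d\le2$, then $\underline\Lambda(4)>2\Lambda(2)$ for every $\lambda>0$.
\item If $d\le3$, there exists $C_1>0$, depending only on $f$, such that $\underline\Lambda(p)/p>\Lambda(2)/2$ whenever $p\ge3$ and $p\lambda^2\ge C_1$.
\end{enumerate}
\end{theorem}

Thus the fourth moment outgrows the square of the second for every coupling if and only if $d\le2$, and in dimension three there is a phase transition. Part b) is a version of the lower bound of \cite{DM09} which keeps track of $\lambda$; we include a short proof.

\medskip

We now describe the method. The usual moment bounds apply the Burkholder--Davis--Gundy (BDG) inequality to the equation for $u$. The constant in that inequality then ends up in the exponent, so an equality between exponents is out of reach. We work instead with the product $\Gamma(t,x,y)=u(t,x)u(t,y)$, which satisfies
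\begin{equation}\label{key}
\Gamma=1+K\Gamma+M .
\end{equation}
Here $K$ is a deterministic positive operator and $M$ is a stochastic integral. All the exponential growth comes from $K$. We invert $1-K$ exactly and apply the BDG inequality only afterwards.

After removing the factor $e^{\gamma t}$, the operator $K$ becomes the transition kernel of a random walk with steps of length about $1/\gamma$. The size of $(1-K)^{-1}M$ is governed by the number of meetings of two independent copies of this walk. In dimension three this number is finite, and each meeting contributes little when $\lambda$ is small.

Several ingredients have earlier sources. The role of two transient replicas is classical for directed polymers \cite{IS88,Bol89}, where it is applied to the solution itself rather than to its square. The series $\sum_nK^n$ is the analogue of the ladder sum behind radiative transfer in random media \cite{RPK96}; see \cite{BPR02} for self-averaging of the wave energy in that context. The positivity of the moment expansion comes from \cite{DMT08,DM09}. In Theorem \ref{thm-clt} we use the Malliavin--Stein scheme of \cite{HNV20}. As in \cite{BHWXY}, we control the Malliavin derivative by viewing it as a solution of (HAM) started at a later time.

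Section \ref{sec-prelim} develops \eqref{key} and the estimates for the random walk. The four theorems are proved in Section \ref{sec-proofs}. The letters $c,C$ denote positive constants which depend only on $f$ and $d$, while $c_\lambda,C_\lambda$ and the constants implicit in $\les,\ges$ may also depend on $\lambda$. None of them depends on $t$ or $R$.

\section{Preliminary estimates}\label{sec-prelim}

\subsection{The solution and its second moment}

For finite signed measures on $\bR^d$, let $\langle\mu,\mu'\rangle_0=\iint f(y-y')\mu(dy)\mu'(dy')$, and let $\cP_0$ be the Hilbert space that they generate. Integrable functions are identified with measures. The noise is a cylindrical Brownian motion on $\cP_0$, with natural filtration $(\cF_t)$. The It\^o integral $\int V_s\cdot dW_s$ of a predictable $\cP_0$-valued process has quadratic variation $\int\|V_s\|_0^2ds$.

For $q\ge2$, we use the BDG inequality with constant $2\sqrt q$. Suppose that $V_s=\int X_s(a)\delta_{y(a)}\,\pi_s(da)$, where $\pi_s$ is a deterministic positive measure on some parameter space. Since $f\ge0$, Minkowski's inequality gives
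\begin{equation}\label{BDG}
\Big\|\int V_s\cdot dW_s\Big\|_q^2\le4q\int ds\iint f\big(y(a)-y(a')\big)\|X_s(a)\|_q\|X_s(a')\|_q\,\pi_s(da)\pi_s(da').
\end{equation}

The wave kernel $G_t$ has Fourier transform $\sin(t|k|)/|k|$. It is a symmetric positive measure of mass $t$, carried by $\{|x|\le t\}$. For $d=1$ and $d=2$ its density on $\{|x|<t\}$ is $1/2$ and $(2\pi)^{-1}(t^2-|x|^2)^{-1/2}$, respectively. For $d=3$ it is uniform on the sphere $\{|x|=t\}$. We set $G_t=0$ for $t\le0$, and write $G_t^x$ for the translate of $G_t$ centered at $x$. Taking Fourier transforms, we see that for $s,\tau\ge0$,
\begin{equation}\label{GG}
G_s*G_{s+\tau}=\frac12\int_\tau^{\tau+2s}G_r\,dr,\qquad\text{with density}\quad\frac{1_{\{\tau<|x|<\tau+2s\}}}{8\pi|x|}\quad\text{if }d=3 .
\end{equation}

The solution to \eqref{HAM} is the predictable random field such that $u(t,x)=U_t(t,x)$, where
\[
U_r(t,x)=1+\lambda\int_0^ru(s)G_{t-s}^x\cdot dW_s .
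\]
Here $u(s)G$ is the measure with density $u(s,\cdot)$ with respect to $G$. By \cite{Dal99,DM09}, the solution exists and is unique, it is $L^p(\Omega)$-continuous, and its moments are bounded on bounded time intervals. Its law is invariant under spatial translations. Note that $U_r(t,x)=\bE[u(t,x)|\cF_r]$.

It\^o's formula for the martingales $U_\cdot(t,x)$ and $U_\cdot(t,y)$ yields \eqref{key}, with
\begin{gather*}
Kg(t,x,y)=\lambda^2\int_0^tds\iint G_{t-s}^x(dx')G_{t-s}^y(dy')f(x'-y')\,g(s,x',y'),\\
M(t,x,y)=\lambda\int_0^tu(r)\big[U_r(t,y)G_{t-r}^x+U_r(t,x)G_{t-r}^y\big]\cdot dW_r .
\end{gather*}
We have $K^n1\le(\lambda^2f(0)t^3)^n/n!$, so all the iterations of $K$ below converge. In particular,
\[
\cC(t,x-y)\coloneqq\bE[u(t,x)u(t,y)]=\sum_{n\ge0}K^n1(t,x,y).
\]
Finally, let $Y=\int_0^\infty e^{-\gamma s}\,G_s*G_s\,ds$. This is the convolution kernel of $\gamma^{-1}(\frac12\gamma^2-2\Delta)^{-1}$. For $d=3$, it equals $e^{-\gamma|x|/2}/(8\pi\gamma|x|)$.

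\begin{lemma}\label{lem-second}
Equation \eqref{def-gamma} has a unique solution, and $\gamma^3\le2\lambda^2f(0)$. There is a continuous function $h>0$ such that $h=\lambda^2Y*(fh)$ and $\min_Bh=1$. Moreover, $\Lambda(2)=\gamma$.

If $d=3$ and $\lambda\le1$, then $c\lambda^2\le\gamma\le C\lambda^2$, $\max_Bh\le C$, and
\begin{equation}\label{second}
ce^{\gamma t}\le\cC(t,x)\le Ce^{\gamma t}\qquad\text{for all }t\ge0,\ x\in B.
\end{equation}
\end{lemma}

\begin{proof}
Let $n(\gamma)$ be the operator norm in \eqref{def-gamma}. It is positive, continuous and non-increasing in $\gamma$, and $n(\gamma)\le2f(0)/\gamma^2$. This gives the first claim.

The operator with kernel $\lambda^2\sqrt{f(x)}\,Y(x-y)\sqrt{f(y)}$ is Hilbert--Schmidt and non-negative-definite, and has norm one. Its kernel is non-negative, so it has an eigenfunction $\phi\ge0$ with eigenvalue one. We take for $h$ a multiple of $Y*(\sqrt f\phi)$.

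Regard $g(t,x)=e^{\gamma t}h(x)$ as a function of time and of the difference of the two space variables. Then $g=Kg+\rho$, where
\[
\rho(t,\cdot)=\lambda^2\int_0^\infty e^{-\gamma s}\,G_{t+s}*G_{t+s}*(fh)\,ds .
\]
Hence $g=\sum_nK^n\rho$. By \eqref{GG}, $\rho$ is non-decreasing in $t$, so $\rho\ge h\ge1$ on $B$. Also $\rho\le C_\lambda(1+t)^2$. The operator $K$ is positive and only uses values on $B$. Therefore $\cC\le g\le C_\lambda(1+t)^2\,\cC$ on $B$, and $\Lambda(2)=\gamma$.

Now let $d=3$ and $\lambda\le1$. Since $|x|^{-1}$ is locally square integrable, $n(0)<\infty$. Thus $n(n(0))\lambda^2\le\gamma\le n(0)\lambda^2$, and $\lambda^2Y(x)$ is comparable to $|x|^{-1}$ for $|x|\le2$. It follows that $\min_Bh\ge c\int fh$. By the Cauchy--Schwarz inequality, $\max_Bh\le C(\max_Bh)^{1/2}(\int fh)^{1/2}$. Together these give $\max_Bh\le C$. Finally, \eqref{GG} shows that $\rho\le e^\gamma h\le C$ on $B$. Hence $\cC\le g\le C\,\cC$ on $B$, which proves \eqref{second}.
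\end{proof}

\subsection{A martingale representation for products}

Let $\nu_0(ds,dx,dy)$ be a finite positive measure carried by $\{0<s\le t,\ |x-y|\le1\}$, and write $\langle\nu_0,\Gamma\rangle=\int\Gamma\,d\nu_0$. We let $K$ act on measures by duality and set
\[
\nu=\sum_{n\ge0}\nu_0K^n .
\]
This is a finite measure carried by the same set. Iterating \eqref{key} and using the stochastic Fubini theorem, we obtain
\begin{equation}\label{repr}
\langle\nu_0,\Gamma\rangle-\bE\langle\nu_0,\Gamma\rangle
=\lambda\int_0^t\Big(\int\nu(ds,dx,dy)\,u(r)\big[U_r(s,y)G_{s-r}^x+U_r(s,x)G_{s-r}^y\big]\Big)\cdot dW_r .
\end{equation}
If $\nu_0$ is symmetric in $(x,y)$, then so is $\nu$, and the two terms in the bracket contribute equally.

For space-time points $\theta_i=(t_i,x_i)$ and $r\in[0,\infty]$, put $m_r(\theta_1,\dots,\theta_4)=\bE\prod_{i=1}^4U_r(\theta_i)$. For symmetric $\nu_0$, It\^o's isometry gives
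\begin{equation}\label{variance}
\begin{aligned}
\Var\langle\nu_0,\Gamma\rangle=4\lambda^2\int_0^tdr&\iint\nu(ds,dx,dy)\,\nu(ds',dx',dy')\iint G_{s-r}^x(dz)G_{s'-r}^{x'}(dz')\\
&\times f(z-z')\,m_r\big((s,y),(s',y'),(r,z),(r,z')\big).
\end{aligned}
\end{equation}
The joint quadratic variation of $U_\cdot(\theta_i)$ and $U_\cdot(\theta_j)$ at time $r$ is $A_{ij}=\langle\nu_{ij},\Gamma\rangle$, where
\[
\nu_{ij}(ds,dx,dy)=\lambda^21_{\{0<s<r\}}ds\,G_{t_i-s}^{x_i}(dx)G_{t_j-s}^{x_j}(dy)f(x-y).
\]

\begin{lemma}\label{lem-positive}
We have $m_r(\theta_1,\dots,\theta_4)\ge\bE[A_{12}A_{34}]\ge\bE A_{12}\,\bE A_{34}\ge0$.
\end{lemma}

\begin{proof}
By It\^o's formula,
\[
m_r(\theta_1,\dots,\theta_4)=1+\sum_{i<j}\int\nu_{ij}(ds,dx,dy)\,m_s(\theta^{ij}),
\]
where $\theta^{ij}$ is obtained by replacing $\theta_i,\theta_j$ with $(s,x),(s,y)$. Iterating, we get a series with non-negative terms, whose remainder decays factorially. Hence $m_r\ge0$.

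Write $U_r(\theta_1)U_r(\theta_2)=1+M_{12}+A_{12}$, where $M_{12}$ is the martingale part, and do the same for the pair $(3,4)$. By It\^o's formula and \eqref{repr}, each of $M_{ij}$ and $A_{ij}-\bE A_{ij}$ is a stochastic integral whose integrand at time $s$ is a positive mixture of measures $U_s(\theta)u(s,z)\delta_z$. The covariance of two such integrals is an integral of $f\,m_s$ against a positive measure, so it is non-negative. Also $\bE A_{ij}\ge0$, because $\cC\ge0$. The claim follows by expanding the product.
\end{proof}

\subsection{The associated random walk}

Consider the Markov chain $(T_n,x_n,y_n)$ on $[0,\infty)\times\{|x-y|\le1\}$ which jumps from $(T,x,y)$ to $(T+s,x',y')$ according to the law
\begin{equation}\label{step}
\lambda^2e^{-\gamma s}\,ds\;G_s^x(dx')G_s^y(dy')\,\frac{f(x'-y')h(x'-y')}{h(x-y)},\qquad s>0 .
\end{equation}
This is a probability measure because $h=\lambda^2Y*(fh)$.

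The variable $T$ measures time backwards from $t$. Given a measure $\mu(ds,dx,dy)$ as above, let $\mu^\sharp$ be the image of $e^{-\gamma(t-s)}h(x-y)\mu$ under $s\mapsto T=t-s$. Then $(\mu K)^\sharp$ is obtained by applying one step of the chain to $\mu^\sharp$ and restricting to $\{T<t\}$. Consequently, if $(T_1,x_1,y_1)$ has law $\chi$ and $A>0$, then
\begin{equation}\label{compare}
\nu_0^\sharp\le A\chi\quad\Longrightarrow\quad\nu^\sharp\le A\sum_{n\ge1}\bP\big((T_n,x_n,y_n)\in\cdot\,\big).
\end{equation}
The same holds on $\{T<t\}$ with both inequalities reversed.

The next lemma bounds from below the number of meetings of two copies of the chain. We partition $\bR\times\bR^d$ into translates of a fixed box, which we call \emph{cells}. The constants may depend on the box.

\begin{lemma}\label{lem-spread}
Let $L\ge1$ be an integer, and assume that $T_1\le1$ and $|x_1|\le\sqrt L$. Put $\pi_L=\sum_{L<n\le2L}\bP((T_n,x_n)\in\cdot\,)$. Then
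\[
\sum_S\pi_L(S)^2\ge c_\lambda L^{1-d/2},
\]
where the sum is over the cells $S$ contained in $\{T\le C_\lambda L\}$.
\end{lemma}

\begin{proof}
In \eqref{step} the duration $s$ has a second moment bounded by $C_\lambda$, and the displacements $v=x'-x$ and $v'=y'-y$ have length at most $s$. The map $(v,v')\mapsto(-v',-v)$ preserves \eqref{step} and changes the sign of $v+v'$. Hence the midpoint $(x_n+y_n)/2$ is a martingale. For $n\le2L$ we get $\bE T_n\les L$ and $\bE|x_n|^2\les L$.

By Markov's inequality, $\pi_L$ gives mass at least $L/2$ to a set $\{T\le C_\lambda L,\ |x|\le C_\lambda\sqrt L\}$. This set meets $O(L^{1+d/2})$ cells. We conclude by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Self-averaging of the quadratic variation}

In this subsection $d=3$ and $\lambda\le1$. Let $\varphi$ be either $\delta_0$ or the Lebesgue measure on $B_R$, with $R\ge2$. Then
\begin{equation}\label{martingale}
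\int\big(u(t,x)-1\big)\varphi(dx)=\lambda\int_0^tu(s)\,(G_{t-s}*\varphi)\cdot dW_s .
\end{equation}
The quadratic variation of this integral is $Q=\langle\nu_0,\Gamma\rangle$, for the symmetric measure
\[
\nu_0(ds,dx,dy)=\lambda^21_{\{0<s<t\}}ds\,(G_{t-s}*\varphi)(dx)\,(G_{t-s}*\varphi)(dy)\,f(x-y).
\]
We set $N_p(t)=\sup_{s\le t}e^{-\gamma s/2}\|u(s,0)\|_p$, which is finite for each $t$. The next proposition is the main estimate of the article.

\begin{proposition}\label{prop-main}
There exist $A>0$ and a function $a\ge0$ on $(0,\infty)$, neither depending on $t$, such that for all $q\ge2$ and $0\le\vartheta_1<\vartheta_2\le t$,
\begin{equation}\label{main}
\big\|\bE[Q|\cF_{t-\vartheta_1}]-\bE[Q|\cF_{t-\vartheta_2}]\big\|_q^2\le16q\,A^2N_{2q}(t)^4e^{2\gamma t}\int_{\vartheta_1}^{\vartheta_2}a(\vartheta)d\vartheta .
\end{equation}
They satisfy the following bounds.
\begin{enumerate}[{\rm a)}]
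\item If $\varphi=\delta_0$, then $A\le C$ and $\int_0^\infty a\le C\lambda$.
\item If $\varphi=1_{B_R}$, then $A\les R^3$, $\int_0^\infty a\les R^{-1}$, and $\int_0^\vartheta a\les(1+\vartheta)R^{-3}$ for all $\vartheta>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1.} We first define $A$ and $a$. In case a), let $\chi$ be the law of one step of the chain started from $(T_0,x_0,y_0)=(0,0,0)$, and let $A=h(0)$. In case b), we have $G_s*1_{B_R}\le s1_{B_{R+s}}$, and we define $A$ and the probability measure $\chi$ by
\[
A\chi(dT,dx,dy)=\lambda^2T^2e^{-\gamma T}1_{\{|x|\le R+T\}}(fh)(x-y)\,dT\,dx\,dy .
\]
In both cases $\nu_0^\sharp\le A\chi$, and $A$ satisfies the stated bound.

The difference in \eqref{main} is the part of the stochastic integral \eqref{repr} with $t-\vartheta_2<r<t-\vartheta_1$. Conditional expectation contracts $L^{2q}(\Omega)$, so for $r<s\le t$,
\[
\|U_r(s,y)u(r,z)\|_q\le N_{2q}(t)^2e^{\gamma(s+r)/2}.
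\]
We apply \eqref{BDG}, then \eqref{compare} and $h\ge1$ on $B$, and we substitute $\vartheta=t-r$. This gives \eqref{main} with
\[
a(\vartheta)=\lambda^2\sum_{n,m\ge1}\bE\Big[e^{-\gamma\vartheta+\gamma(T_n+T_m')/2}\,\big(G_{\vartheta-T_n}*G_{\vartheta-T_m'}*f\big)(x_n-x_m')\Big],
\]
where primes denote an independent copy of the chain.

By \eqref{GG},
\[
e^{-\gamma|\tau|/2}\int_0^\infty e^{-\gamma s}\,G_s*G_{s+|\tau|}\,ds=Y1_{\{|\cdot|>|\tau|\}} .
\]
Therefore $\int_0^\infty a=\sum_{n,m}\bE\Psi(T_n-T_m',x_n-x_m')$, where $\Psi(\tau,\cdot)=\lambda^2f*(Y1_{\{|\cdot|>|\tau|\}})$. Since $\lambda^2/\gamma\le C$ and $\gamma\le C$,
\begin{equation}\label{Psi}
\Psi(\tau,x)\le C\,\frac{e^{-\gamma|x|/2}}{1+|x|}1_{\{|\tau|\le|x|+1\}}
\le C\sum_{\rho}\frac{e^{-\gamma\rho/4}}{\rho}1_{\{|x|\le\rho,\ |\tau|\le2\rho\}}.
\end{equation}
Here and below, $\rho$ runs over $\{1,2,4,\dots\}$.

\medskip
{\bf Step 2.} We describe one step of the chain. Put $\zeta_n=x_n-y_n$, $\eta=\zeta_n-\zeta_{n-1}$ and $s=T_n-T_{n-1}$. By \eqref{GG} and \eqref{step}, the conditional density of $(s,\zeta_n)$ given the past is
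\[
\lambda^2e^{-\gamma s}\,\frac{1_{\{s>|\eta|/2\}}}{8\pi|\eta|}\,\frac{f(\zeta_n)h(\zeta_n)}{h(\zeta_{n-1})}.
\]
Thus $(T_n,\zeta_n)$ is itself a Markov chain. Moreover, $s=|\eta|/2+e_n/\gamma$, where $e_n$ is a standard exponential variable independent of $\eta$ and of the past. The conditional density of $\eta$ is at most $C|\eta|^{-1}1_{\{|\eta|\le2\}}$, so the direction of $\eta$ has a bounded conditional density on the sphere.

The times $T_n$ are at least as far apart as the points of a Poisson process of rate $\gamma$. Hence, for every interval $I$,
\begin{equation}\label{count}
\sum_{n\ge1}\bP(T_n\in I)\le1+\gamma|I| .
\end{equation}

The displacements of $x$ and $y$ both have length $s$, and their difference is $\eta$. By rotation invariance, given $(s,\eta)$ and the past, the displacement of the midpoint is uniform on the centered circle of radius $(s^2-|\eta|^2/4)^{1/2}\ge e_n/\gamma$ in the plane orthogonal to $\eta$. Let $\Phi_n(k)$ be its conditional characteristic function, and let $\alpha$ be the angle between $k$ and $\eta$.

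The Bessel function satisfies $|J_0(z)|\le(1+cz^2)^{-1/4}$. Indeed, $J_0(z)=1-z^2/4+O(z^4)$ near zero, $|J_0(z)|<1$ for $z\ne0$, and $J_0(z)=O(|z|^{-1/2})$ at infinity. Hence
\[
|\Phi_n(k)|\le(1+cX^2|k|^2/\gamma^2)^{-1/4},\qquad X=e_n\sin\alpha .
\]
Conditionally on the past, $\bE X^{-1/2}\le C$, and therefore $X\ge c$ with probability at least $1/2$. So the conditional mean of $|\Phi_n(k)|$ is bounded both by $C(|k|/\gamma)^{-1/2}$ and by $\frac12+\frac12(1+c|k|^2/\gamma^2)^{-1/4}$. We use the first bound when $|k|/\gamma$ is large and the second otherwise. With a smaller $c$, this yields
\begin{equation}\label{charfn}
\bE\big[|\Phi_n(k)|\ \big|\ \text{past}\big]\le(1+c|k|^2/\gamma^2)^{-1/4}.
\end{equation}

\medskip
{\bf Step 3.} Let $\cG$ be generated by the whole sequence $(T_n,\zeta_n)$, and define
\[
\kappa_n(\rho)=\bE\Big[\sup_{z\in\bR^3}\bP\big(|x_n-z|\le\rho\,\big|\,\cG\big)\Big].
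\]
In \eqref{Psi}, we condition on $\cG$ and on the primed chain, and then sum over $m$ using \eqref{count}. This gives
\begin{equation}\label{int-a}
\int_0^\infty a\le C\sum_\rho\frac{e^{-\gamma\rho/4}}{\rho}\,(1+\gamma\rho)\sum_{n\ge1}\kappa_n(\rho).
\end{equation}
Given $\cG$, the displacements of the midpoint are independent, and $x_n$ differs from the midpoint by the $\cG$-measurable vector $\zeta_n/2$. Esseen's inequality \cite{Ess66} states that every random vector $X$ in $\bR^3$ satisfies
\[
\sup_z\bP(|X-z|\le\rho)\le C\rho^3\int_{|k|\le1/\rho}|\bE e^{ik\cdot X}|\,dk .
\]
Combining it with \eqref{charfn}, we obtain
\begin{equation}\label{kappa}
\kappa_n(\rho)\le C\rho^3\int_{|k|\le1/\rho}(1+c|k|^2/\gamma^2)^{-n'/4}dk ,
\end{equation}
where $n'=n$ in case a) and $n'=n-1$ in case b).

In case a), summing the geometric series gives
\[
\sum_{n\ge1}\kappa_n(\rho)\le C\rho^3\int_{|k|\le1/\rho}\Big(\frac{\gamma^2}{|k|^2}+\frac{\gamma^{1/2}}{|k|^{1/2}}\Big)dk\le C\big((\gamma\rho)^2+(\gamma\rho)^{1/2}\big).
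\]
By \eqref{int-a}, $\int_0^\infty a\le C\gamma^{1/2}\sum_\rho\rho^{-1/2}\le C\lambda$.

In case b), given $\cG$, the point $x_1$ is uniform on $B_{R+T_1}$ and independent of the later displacements. Hence $\bP(|x_n-z|\le\rho\,|\,\cG)\le(\rho/R)^3$ for all $n$ and $z$. For $n\ge8$, \eqref{kappa} also gives $\kappa_n(\rho)\les\rho^3n^{-3/2}$. Splitting the sum at $n=8R^2$, we find $\sum_n\kappa_n(\rho)\les\rho^3/R$. So $\int_0^\infty a\les R^{-1}$.

Finally, only the indices with $T_n\le\vartheta$ contribute to $\int_0^\vartheta a$. For this integral we may therefore replace $\sum_n\kappa_n(\rho)$ in \eqref{int-a} by $(\rho/R)^3(1+\gamma\vartheta)$, using \eqref{count}. This proves the last bound.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

By translation invariance, it is enough to consider $x=0$.

\subsection{Absence of intermittency---Proof of Theorem \ref{thm-moments}}

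Take $\varphi=\delta_0$ and $q\ge2$. By \eqref{second}, $\bE Q=\cC(t,0)-1\le Ce^{\gamma t}$. Proposition \ref{prop-main}a), with $\vartheta_1=0$ and $\vartheta_2=t$, gives
\begin{equation}\label{Q-point}
\|Q-\bE Q\|_q\le C(q\lambda)^{1/2}N_{2q}(t)^2e^{\gamma t}.
\end{equation}
The BDG inequality gives $\|u(t,0)-1\|_{2q}^2\le8q\|Q\|_q$. These bounds hold at all times and $N_{2q}$ is non-decreasing, so
\[
N_{2q}(t)^2\le Cq+Cq^{3/2}\lambda^{1/2}N_{2q}(t)^2 .
\]
Choose $c_0$ so that $Cq^{3/2}\lambda^{1/2}\le1/2$ whenever $2q\le c_0\lambda^{-1/3}$. Then choose $\lambda_0\le1$ with $c_0\lambda_0^{-1/3}\ge8$. Since $N_{2q}(t)$ is finite, we conclude that $N_{2q}(t)^2\le2Cq$ for all $t$. This proves the upper bound for $p\ge4$, and hence for smaller $p$.

For $p\ge2$ the lower bound follows from \eqref{second}. For $p<2$, H\"older's inequality gives $\|u\|_2\le\|u\|_p^{\theta}\|u\|_4^{1-\theta}$ with $\theta\in(0,1)$ depending only on $p$, and the lower bound follows again. \qed

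\subsection{Typical size---Proof of Theorem \ref{thm-typical}}

We keep $\varphi=\delta_0$. We have
\[
\bE Q=\lambda^2\int_0^t\big(G_{t-r}*G_{t-r}*(f\cC(r,\cdot))\big)(0)\,dr .
\]
By \eqref{GG} and \eqref{second}, the integrand is at most $Ce^{\gamma r}$, and it is at least $ce^{\gamma r}$ if $t-r\ge1/2$. Restricting to $\lambda^{-2}/2\le t-r\le\lambda^{-2}$, we get
\begin{equation}\label{EQ}
\Var\,u(t,0)=\bE Q\ge ce^{\gamma t}\qquad\text{for }t\ge\lambda^{-2}.
\end{equation}

\begin{proof}[Proof of {\rm b)}]
By the Dambis--Dubins--Schwarz theorem, $u(t,0)-1=\beta(Q)$, where $\beta$ is a Brownian motion for which $Q$ is a stopping time. Then
\[
\bE|\beta(Q)-\beta(\bE Q)|^2=\bE|Q-\bE Q|\le C\lambda^{1/2}\,\bE Q,
\]
by \eqref{Q-point}, \eqref{EQ} and Theorem \ref{thm-moments}. Since $\beta(\bE Q)/\sqrt{\bE Q}$ is standard normal, the claim follows.
\end{proof}

\begin{proof}[Proof of {\rm a)}]
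Let $X=e^{-\gamma t/2}u(t,0)$. Its second moment is bounded. It therefore suffices to prove that
\begin{equation}\label{small}
\lim_{\varepsilon\to0}\limsup_{t\to\infty}\bP(|X|\le\varepsilon)=0 .
\end{equation}
Fix $s>0$, let $t\ge s\vee\lambda^{-2}$, and write $\bE_s$ for the conditional expectation given $\cF_{t-s}$.

{\bf Step 1.} Let $Q'$ be the part of $Q$ accumulated before time $t-s$. Then
\[
\bE_s[u(t,0)^2]\ge\bE_sQ-Q',\qquad\bE Q'\le Ce^{\gamma(t-s)}.
\]
By Proposition \ref{prop-main}a) and Theorem \ref{thm-moments}, $\|\bE_sQ-\bE Q\|_2^2\le Ce^{2\gamma t}\int_s^\infty a$. In view of \eqref{EQ}, there is a constant $c_1>0$ such that
\[
\bP\big(\bE_sX^2<2c_1^2\big)\le\omega(s),
\]
where $\omega(s)$ does not depend on $t$ and tends to $0$ as $s\to\infty$.

{\bf Step 2.} For $t'\ge t-s$ we have
\[
u(t',x)=U_{t-s}(t',x)+\lambda\int_{t-s}^{t'}u(r)G_{t'-r}^x\cdot dW_r .
\]
Iterating this equation gives $X=\sum_{n\ge0}I_n$. Conditionally on $\cF_{t-s}$, the variable $I_n$ belongs to the $n$-th Wiener chaos of the noise on $[t-s,t]$. We use that $f\le f(0)$, that $G_r$ has mass $r$, and that $\bE U_{t-s}(t',x)^2\le Ce^{\gamma t}$ for $t'\le t$. With $t_{n+1}=s$, this gives
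\[
\bE I_n^2\le C(\lambda^2f(0))^n\int_{0<t_1<\dots<t_n<s}\prod_{j=1}^n(t_{j+1}-t_j)^2\,dt_1\cdots dt_n=C\,\frac{(2\lambda^2f(0)s^3)^n}{(3n)!}.
\]
For $k\ge1$, let $P_k=\sum_{n\le k}I_n$. It follows that $\|X-P_k\|_2\le\varepsilon_k\coloneqq C_s^k(k!)^{-3/2}$, where $C_s$ does not depend on $t$ or $k$.

{\bf Step 3.} We use the Carbery--Wright inequality \cite[Theorem 8]{CW01}. It states that a non-zero polynomial $P$ of degree at most $k$ in Gaussian variables satisfies
\[
\bP(|P|\le\varepsilon)\le Ck\,(\varepsilon/\|P\|_2)^{1/k},
\]
with an absolute constant. By approximation, it holds for every non-zero element of the sum of the chaoses of order at most $k$.

By conditional orthogonality, $\bE_sP_k^2=\bE_sX^2-\bE_s(X-P_k)^2$. Hence $\bE_sP_k^2\ge c_1^2$ outside an event of probability at most $\omega(s)+\varepsilon_k^2/c_1^2$. Applying the inequality conditionally, we obtain
\begin{align*}
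\bP(|X|\le k\varepsilon_k)&\le\bP(|X-P_k|>k\varepsilon_k)+\bP(|P_k|\le2k\varepsilon_k)\\
&\le k^{-2}+\omega(s)+\varepsilon_k^2/c_1^2+Ck\,(2k\varepsilon_k/c_1)^{1/k}.
\end{align*}
For fixed $s$, the last term is $O(k^{-1/2})$. Letting $k\to\infty$ and then $s\to\infty$ proves \eqref{small}.
\end{proof}

\subsection{Time-uniform QCLT---Proof of Theorem \ref{thm-clt}}

We now take $\varphi=1_{B_R}$, and write $\varphi_s=G_s*1_{B_R}$ and $\sigma=\sigma_R(t)$. By Theorem \ref{thm-moments}, $N_8(t)\le C$ for all $t$.

\medskip
{\bf Step 1. The variance.} We have $0\le\varphi_s\le s$ and $\int\varphi_s=s|B_R|$, so that
\begin{equation}\label{phi}
\|\varphi_s\|_0^2\les s^2R^3 .
\end{equation}
Moreover, $\varphi_s=s$ on $B_{R-1}$ when $s\le1$. By \eqref{second}, $\sigma^2=\bE Q$ is comparable to $\int_0^t\|\varphi_s\|_0^2e^{\gamma(t-s)}ds$. It is therefore comparable to $R^3e^{\gamma t}$.

\medskip
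{\bf Step 2. Integration by parts.} Let $F=F_R(t)/\sigma$ and $r_0=(t-\sqrt R)_+$. Define
\[
V_s=\lambda\sigma^{-1}u(s)\varphi_{t-s}1_{\{r_0<s<t\}},\qquad\xi=\sigma^{-2}\,\bE[Q|\cF_{r_0}]-1 .
\]
Then $\bE\xi=0$ and $\xi\ge-1$. Proposition \ref{prop-main}b) gives
\begin{equation}\label{xi}
\|\xi\|_4\les R^{-1/2},\qquad\|\sigma^{-2}Q-1-\xi\|_2\les R^{-5/4}.
\end{equation}
By \eqref{martingale}, $F=F'+\int V_s\cdot dW_s$, where $F'$ is the part of the integral before time $r_0$. Let $Q'$ be the corresponding part of $Q$. By Minkowski's inequality and \eqref{phi},
\begin{equation}\label{old}
\|F'\|_2^2\le\sigma^{-2}\|Q'\|_2\les\int_{\sqrt R}^\infty s^2e^{-\gamma s}ds\les R^{-3}.
\end{equation}

Let $D$ be the Malliavin derivative, with values in $\cH=L^2(\bR_+;\cP_0)$. The solution is Malliavin differentiable, and its derivative solves the equation obtained by differentiating the mild formulation; see \cite{NQ07}. Put $w_s(r,z)=\langle D_su(r,z),V_s\rangle_0$ for $r\ge s$. Since $V_s$ is $\cF_s$-measurable,
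\[
w_s(r,z)=\lambda\int G_{r-s}^z(dy)\,u(s,y)(f*V_s)(y)+\lambda\int_s^rw_s(r')G_{r-r'}^z\cdot dW_{r'} .
\]
In other words, $w_s$ solves (HAM) from time $s$, with a random initial velocity. Similarly,
\[
\langle DF,V\rangle_\cH=\sigma^{-2}(Q-Q')+\int_{r_0}^tJ_s\,ds,\qquad J_s=\lambda\sigma^{-1}\int_s^tw_s(r)\varphi_{t-r}\cdot dW_r .
\]

We have $\|u(s,y)(f*V_s)(y)\|_2\les\beta_s\coloneqq\sigma^{-1}(t-s)e^{\gamma s}$. So the function $g(\tau,z,z')=|\bE[w_s(s+\tau,z)w_s(s+\tau,z')]|$ satisfies $g\le C_\lambda\beta_s^2\tau^2+Kg$. Iterating and using \eqref{second}, we get
\[
g(\tau,z,z')\les\beta_s^2\tau^2\,\cC(\tau,z-z')\les\beta_s^2\tau^2e^{\gamma\tau}\qquad\text{for }|z-z'|\le1 .
\]
By \eqref{phi} and Step 1,
\[
\|J_s\|_2^2\les\sigma^{-2}R^3\beta_s^2(t-s)^5e^{\gamma(t-s)}\les R^{-3}(t-s)^7e^{-\gamma(t-s)} .
\]
Together with \eqref{xi} and \eqref{old}, this shows that $\|\langle DF,V\rangle_\cH-1-\xi\|_2\les R^{-5/4}$.

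Let $X\in L^4(\Omega)$ be $\cF_{r_0}$-measurable, and let $g$ be a bounded $C^1$ function with a bounded derivative. The process $XV$ is predictable, so the duality between $D$ and the It\^o integral gives
\[
\bE[Xg(F)(F-F')]=\bE[Xg'(F)\langle DF,V\rangle_\cH].
\]
Consequently,
\begin{equation}\label{ibp}
\Big|\bE\Big[X\big(Fg(F)-(1+\xi)g'(F)\big)\Big]\Big|\les\|X\|_2\,\big(\|g\|_\infty+\|g'\|_\infty\big)R^{-5/4}.
\end{equation}

\medskip
{\bf Step 3. The upper bound.} For bounded continuous $\psi$, Stein's equation
\[
g'(x)-xg(x)=\psi(x)-\bE\psi(Z)
\]
has a $C^1$ solution $g_\psi$ with $\|g_\psi\|_\infty+\|g_\psi'\|_\infty\le C\|\psi\|_\infty$; see \cite[Section 3.3]{NP12}. We use this twice. Let $\|\psi\|_\infty\le1$, and put $g_1=g_\psi$ and $g_2=g_{g_1'}$. By \eqref{ibp} with $X=1$,
\[
\bE\psi(F)-\bE\psi(Z)=-\bE[\xi g_1'(F)]+O(R^{-5/4}).
\]
Since $\bE\xi=0$, \eqref{ibp} with $X=\xi$ gives
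\[
\bE[\xi g_1'(F)]=\bE\big[\xi\big(g_2'(F)-Fg_2(F)\big)\big]=-\bE[\xi^2g_2'(F)]+O(R^{-5/4}).
\]
This is $O(R^{-1})$ by \eqref{xi}. Taking the supremum over $\psi$, we obtain $d_{\rm TV}(F,Z)\les R^{-1}$.

\medskip
{\bf Step 4. The lower bound.} For $\theta\in[0,1]$, let $X_\theta=e^{-(1-\theta^2)(1+\xi)/2}\le1$. By \eqref{ibp} with $g(x)=e^{i\theta x}$,
\[
\frac{d}{d\theta}\bE\big[X_\theta e^{i\theta F}\big]=\bE\big[X_\theta\big(\theta(1+\xi)+iF\big)e^{i\theta F}\big]=O(R^{-5/4}).
\]
Hence $\bE\cos F=\bE e^{-(1+\xi)/2}+O(R^{-5/4})$. For $y\ge-1$ we have $e^{-y/2}\ge1-y/2+c(y^2-y^4)$. Using \eqref{xi}, we deduce that
\[
2\,d_{\rm TV}(F,Z)\ge\bE\cos F-\bE\cos Z\ge c\,\sigma^{-4}\,\Var\,Q-C_\lambda R^{-5/4}.
\]
It remains to show that $\Var\,Q\ges R^5e^{2\gamma t}$ for $t\ge C_\lambda R^2$.

By \eqref{GG}, there is $\delta\in(0,1)$, depending only on $f$, such that
\begin{equation}\label{GGf}
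(G_s*G_{s+\tau}*f)(x)\ge c\qquad\text{for }s\ge2,\ 0\le\tau\le\delta,\ |x|\le3 .
\end{equation}
Use cells of duration $\delta$ and spatial side $1/2$, and let $s_S$ be the initial time of the cell $S$. In \eqref{variance} the integrand is non-negative. We keep only the pairs for which $(s,x)$ and $(s',x')$ lie in the same cell $S$, with $s_S\ge6$, and the times $r\in(s_S-3,s_S-2)$.

For these pairs $|y-y'|\le3$, and $|z-z'|\le1$ on the support of $f$. Apply Lemma \ref{lem-positive} to the four points in \eqref{variance}. By \eqref{second} and \eqref{GGf}, the time interval $(r-3,r-2)$ alone contributes at least $c_\lambda e^{\gamma r}$ to each of $\bE A_{12}$ and $\bE A_{34}$. Hence $m_r\ges e^{2\gamma r}$. Using \eqref{GGf} again for the integral in $(z,z')$, we get
\[
\Var\,Q\ges\sum_{S:\,s_S\ge6}e^{2\gamma s_S}\,\nu\big((s,x)\in S\big)^2 .
\]
The restriction of $\nu_0^\sharp$ to $\{T<1\}$ has mass at least $c_\lambda R^3$ and is carried by $\{|x|\le R+1\}$. Start the chain from this measure, normalized. We apply the reverse form of \eqref{compare}, and Lemma \ref{lem-spread} with $L=\lceil(R+1)^2\rceil$. For $t\ge C_\lambda R^2$, this gives
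\[
\Var\,Q\ges e^{2\gamma t}R^6L^{-1/2}\ges R^5e^{2\gamma t},
\]
as required. \qed

\begin{remark}
With $r_0=0$, Steps 2 and 3 give the bound $C_\lambda t^{1/2}R^{-3/2}$. Thus the rate is at least $R^{-3/2}$ for fixed $t$, and it slows down to $R^{-1}$ on the diffusive time scale $t\sim R^2$.
\end{remark}

\subsection{Intermittent regimes---Proof of Theorem \ref{thm-strong}}

\begin{proof}[Proof of {\rm a)}]
Let $d\le2$. In these dimensions the density of $G_s$ satisfies
\begin{equation}\label{G-low}
G_s(x)\ge c\qquad\text{for }|x|<s\le11 .
\end{equation}
Choose $\delta\le1/2$ so that $f\ge f(0)/2$ on $B_{2\delta}$. For an integer $j\ge1$, let $\mu_j$ be the Lebesgue measure on $(j-1,j)\times B_\delta\times B_\delta$, and put
\[
b_j=\bE\big[\langle\mu_j,\Gamma\rangle^2\big].
\]
Since $\cC\ge1$, we have $b_j\ge c$. We will derive a renewal inequality for $(b_j)$.

{\bf Step 1.} Let $r\ge j$ and $z_0\in\bR^d$. We claim that
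\begin{equation}\label{minor}
m_r(\theta_1,\dots,\theta_4)\ges b_j\qquad\text{if }t_i\in[j+5,j+10]\text{ and }|x_i-z_0|\le4\text{ for all }i .
\end{equation}
Indeed, by \eqref{G-low}, both $\nu_{12}$ and $\nu_{34}$ dominate $c_\lambda$ times the spatial translate of $\mu_j$ by $z_0$. The expectation of a product of two values of $\Gamma$ is a value of $m_\infty$, so it is non-negative. Hence $\bE[A_{12}A_{34}]\ges b_j$, and Lemma \ref{lem-positive} gives \eqref{minor}.

{\bf Step 2.} We apply \eqref{variance} with $\nu_0=\mu_n$ and $t=n$. Use the cells $[i,i+1)\times(z_0+[0,1)^d)$, with $i\in\mathbb Z$ and $z_0\in\mathbb Z^d$. We keep only the pairs for which $(s,x)$ and $(s',x')$ lie in the same cell, with $10\le i<n$, and we restrict to $r\in(i-4,i-3)$ and $z,z'\in z_0+B_\delta$. On this set \eqref{G-low} applies to both wave kernels, and \eqref{minor} applies with $j=i-9$. Therefore
\[
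b_n\ge\Var\langle\mu_n,\Gamma\rangle\ges\sum_{i=10}^{n-1}b_{i-9}\sum_{z_0}\nu\big(s\in[i,i+1),\ x\in z_0+[0,1)^d\big)^2 .
\]
The measure $\mu_n^\sharp$ does not depend on $n$. Start the chain from it, normalized, and let $\pi=\sum_{l\ge1}\bP((T_l,x_l)\in\cdot\,)$. By the reverse form of \eqref{compare}, with $k=n-i$,
\begin{equation}\label{renewal}
b_n\ge\sum_{k=1}^{n-10}q_k\,e^{2\gamma k}\,b_{n-k-9},\qquad q_k=c_\lambda\sum_{z_0}\pi\big((k-1,k]\times(z_0+[0,1)^d)\big)^2 .
\end{equation}

{\bf Step 3.} We have $\pi\ge\sum_{l\ge0}\pi_{2^l}$. Since $d\le2$, Lemma \ref{lem-spread} gives
\[
\sum_kq_k\ges\sum_{l\ge0}2^{l(1-d/2)}=\infty .
\]
We can therefore choose $k_0$, and then $\varepsilon>0$, such that
\[
\sum_{k\le k_0}q_k\,e^{2\gamma k}\,e^{-(2\gamma+\varepsilon)(k+9)}\ge1 .
\]
By \eqref{renewal} and induction on $n$, $b_n\ges e^{(2\gamma+\varepsilon)n}$. By \eqref{minor}, $\bE u(t,0)^4\ges b_{\lfloor t\rfloor-5}$ for $t\ge6$. Hence $\underline\Lambda(4)\ge2\gamma+\varepsilon$.
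\end{proof}

\begin{proof}[Proof of {\rm b)}]
We use the standard device of testing the solution against a Cameron--Martin density. For $\alpha>0$, let
\[
\cE=\exp\Big(\alpha\int_0^t\delta_0\cdot dW_s-\frac12\alpha^2f(0)t\Big).
\]
By Girsanov's theorem, $w(s,x)=\bE[u(s,x)\cE]$ is, for $s\le t$, the bounded mild solution of $\partial_s^2w=\Delta w+\lambda\alpha fw$ with $w(0)=1$ and $\partial_sw(0)=0$.

Let $E(\theta)$ be the top of the spectrum of $\Delta+\theta f$. By the variational principle, $E(\theta)/\theta\to f(0)$ as $\theta\to\infty$. When $E(\theta)>0$, it is an eigenvalue, with a positive and exponentially decaying eigenfunction $\psi$. Take $\theta=\lambda\alpha$ large. Testing the equation against $\psi$ gives $\int w(t,x)\psi(x)dx=\cosh(t\sqrt{E(\lambda\alpha)})\int\psi$. By H\"older's inequality,
\[
\cosh\big(t\sqrt{E(\lambda\alpha)}\big)\le\sup_xw(t,x)\le\|u(t,0)\|_p\exp\Big(\frac{\alpha^2f(0)t}{2(p-1)}\Big).
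\]

Choose $b=\big((p-1)\lambda^2f(0)/2\big)^{1/3}$ and $\alpha=b^2/(\lambda f(0))$. Then $\lambda\alpha f(0)=b^2$, and the last exponent equals $bt/4$. If $p\ge3$ and $p\lambda^2$ is large enough, then $\sqrt{E(\lambda\alpha)}\ge0.95\,b$. Using Lemma \ref{lem-second}, we conclude that
\[
\frac{\underline\Lambda(p)}{p}\ge0.7\,b\ge0.7\,(\lambda^2f(0))^{1/3}>2^{-2/3}(\lambda^2f(0))^{1/3}\ge\frac\gamma2 .\qedhere
\]
\end{proof}

\begin{remark}
Several questions remain open. For $d=3$ and small $\lambda$, our results place the order $p$ at which the exponents stop being linear between $c_0\lambda^{-1/3}$ and $C_1\lambda^{-2}$; we do not know its true size. We have not shown that $e^{-\gamma t/2}u(t,x)$ converges in law, or that the transition occurs at a single value of $\lambda$. Finally, our proofs use $f\ge0$, so Theorem \ref{thm-strong}a) does not cover the rough noise of \cite{BHWXY}.
\end{remark}

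\end{document}
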